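# The deformation classification of real affine cubic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin and Kharlamov proved that nonsingular real affine cubic surfaces transversal at infinity form 15 deformation classes. We treat the next dimension. The space of pairs consisting of a nonsingular real cubic threefold and a transversal real hyperplane has exactly 282 connected components. We give a complete topological invariant and list all the classes by explicit numerical data. The proof uses no computer.

## 1. Results

An *affine cubic transversal at infinity* is a pair $(X,H)$, where $X\subset\mathbb P^{n+1}$ is a nonsingular cubic and $H$ is a hyperplane transversal to $X$. A *deformation class* is a connected component of the space of real pairs.

**Previous results.** For $n=2$, Finashin and Kharlamov [FK1] found 15 classes and distinguished them topologically. Vassiliev [Va] has since listed the components of the discriminant complements of all parabolic singularities. This includes $P_8$, whose deformations are cubic polynomials in three variables.

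In higher dimensions the known classifications are projective. There are 9 classes of real cubic threefolds [Kr], 18 classes of threefolds with a marked line [FK4], and 75 coarse classes of fourfolds [FK2], refined in [FK5]. Laza, Pearlstein and Zhang [LPZ] described the complex moduli space of pairs for $n=3$. To our knowledge, the real pairs have not been classified for any $n\ge3$.

From now on $n=3$ and $S=X\cap H$. We index the five classes of real cubic surfaces by $j$, where $\chi(S_{\mathbb R})=2j-5$.

**Theorem A.** *There are exactly 282 deformation classes of real affine cubic threefolds transversal at infinity. They are distributed as follows.*

| $j$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $S_{\mathbb R}$ | $\#_7\mathbb{RP}^2$ | $\#_5\mathbb{RP}^2$ | $\#_3\mathbb{RP}^2$ | $\mathbb{RP}^2$ | $\mathbb{RP}^2\sqcup S^2$ |
| classes | 119 | 69 | 44 | 18 | 32 |

We prove a finer statement. Let $\mathcal P$ be the space of real cubic polynomials $F(x_1,\dots,x_4)$ that define such a pair with $H=\{x_0=0\}$. Two polynomials have the same *signed class* if, after a real affine substitution, they are joined by a path in $\mathcal P$. Since $PGL_5(\mathbb R)$ is connected, deformation classes are signed classes modulo $F\mapsto -F$.

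Let $V_F=\{y^2=F(x)\}\subset\mathbb C^5$. Its intersection lattice $T_F=H_4(V_F;\mathbb Z)$ is isomorphic to
$$T=U^2\oplus D_4^3,$$
which has signature $(14,2)$. Complex conjugation acts on it by an involution $c$. Call an involution of $T$ *hyperbolic* if each of its eigenlattices $T_\pm$ has exactly one negative square.

The group $W=T^*/T\cong\mathbb F_2^6$ carries the quadratic form $q(x)=x^2\bmod 2$, of Arf invariant 1. Let $\theta$ be the involution of $W$ induced by $c$. Its conjugacy class is equivalent to $j$ (see §2). The next table gives $p=\operatorname{rank}(1+\theta)$ and defines sets $N_j\subset\mathbb Z/8$.

| $j$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $p$ | 0 | 1 | 2 | 3 | 2 |
| $N_j$ | $0$ | $\pm1$ | $0,\pm2$ | $\pm1,\pm3$ | $0,4$ |

Let $W_\pm\subset W$ be the images of the eigenlattices of $T^*$. Put $R=W_+\cap W_-$ and $\zeta=e^{2\pi i/8}$. We define the following invariants.

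* Integers $k,s_\pm,d,m_\pm$, by
$$\dim R=p+k,\qquad \dim W_\pm/R=2s_\pm,\qquad [T:T_+\oplus T_-]=2^{p+k+d},$$
$$\operatorname{rank}T_\pm=p+d+2(k+s_\pm+m_\pm).$$
* The Arf invariant $e\in\{0,1\}$ of $W_+/R$, if $q|_R=0$. Otherwise $e=*$.
* A symbol $\nu$. If $t\cdot ct$ is odd for some $t\in T$, put $\nu=\mathrm{II}$. Otherwise $\sigma(x)=(x+cx)^2\bmod4$ is a function on $W$. The sum $\sum_{x\in W}i^{\sigma(x)}$ is then either zero, and we put $\nu=*$, or a positive multiple of $\zeta^\nu$ with $\nu\in\mathbb Z/8$.

The signature of $T_+$ is
$$\tau=p+d+2(k+s_++m_+)-2.$$

**Theorem B.** *The map $F\mapsto c$ is a bijection from signed classes to conjugacy classes of hyperbolic involutions of $T$. A class is determined by $(j,k,s_\pm,e,d,m_\pm,\nu)$. A tuple occurs if and only if the following conditions hold.*

* **(A)** *$k,d,s_\pm,m_\pm\ge0$, with $s_++s_-=3-p-k$ and $m_++m_-=5-d-k$.*
* **(B)** *If $j\in\{1,2,3\}$, then $e=*$. If $j\in\{0,4\}$, then either $e=*$ and $k\ge1$, or $e\in\{0,1\}$, with $e=0$ if $s_+=0$ and $e=1$ if $s_-=0$.*
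* **(C)** *If $\nu=\mathrm{II}$, then $d\ge1$. Otherwise $d$ is even.*
* **(D)** *If $\nu\in\mathbb Z/8$, then $\nu\in N_j$ and $\tau\equiv\nu\pmod 4$. Moreover $\tau\equiv\nu\pmod 8$ if $m_+=0$, and $\tau\equiv\nu+4\pmod 8$ if $m_-=0$.*
* **(E)** *If $\nu=*$, then $k\ge1$. Moreover $\tau\equiv0\pmod4$ if $e\ne*$, and $\tau\equiv2\pmod4$ if $e=*$, $k=1$ and $j\in\{0,4\}$.*
* **(F)** *If $e\neq*$, then $\tau+4e\bmod8$ is $0$ if $d=0$, is $\pm1$ if $d=1$, and is not $4$ if $d=2$ and $\nu=\mathrm{II}$.*

*There are 538 such tuples. Exactly 26 of them are fixed by $F\mapsto-F$.*

**Scope.** If the affine chart is fixed and substitutions are not allowed, each of the 282 classes is either one component or a pair of mirror-image components. For surfaces the second case never occurs [FK1]. We show in §6 that it does occur for threefolds, but we do not determine which classes split.

**Method.** The reduction to lattices follows Nikulin's method for real K3 surfaces [N1], used for cubic fourfolds in [FK3]. We apply it to the construction of [LPZ]. The invariants $W_\pm$ and $\sigma$ are modelled on Nikulin's invariants of involutions with conditions [N2]. The main work is the classification of the involutions in §§3–4.

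## 2. Reduction to involutions

For now, allow $F$ to be complex. Let $f$ be its homogenization, and put
$$Y_F=\{x_0y^2=f\}\subset\mathbb P^5,\qquad \iota:y\mapsto-y.$$
Let $\Lambda=H^4(Y_F;\mathbb Z)$, and let $\eta$ be the square of the hyperplane class. We use three known results.

**(F1)** [LPZ, §§1–2] The fourfold $Y_F$ is nonsingular exactly when $X$ is nonsingular and transversal to $H$. Its section $x_0=0$ is the cone over $S$. Taking cones gives a group isomorphism $C\mapsto\hat C$ from $\operatorname{Pic}S$ onto the $\iota$-invariant lattice $M\subset\Lambda$. It sends $-K_S$ to $\eta$, and
$$\hat C\cdot\hat C'=(C\cdot K_S)(C'\cdot K_S)-2\,C\cdot C'.$$
The lattice $M$ is positive definite of determinant 64, and $M^\perp\cong T$.

**(F2)** [Vo, Zh] Every Hodge isometry between the middle cohomology lattices of nonsingular cubic fourfolds that preserves $\eta$ is induced by a unique projective isomorphism. The local period map on cubic forms is a submersion.

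**(F3)** [La, Lo] Let $\omega\in\eta^\perp\otimes\mathbb C$ satisfy $\omega^2=0$ and $\omega\cdot\bar\omega<0$. It is the period of a nonsingular cubic fourfold if and only if it is orthogonal to no $v\in\eta^\perp$ with $v^2=2$, and to no $v\in\eta^\perp$ with $v^2=6$ and $v\cdot\eta^\perp\subset3\mathbb Z$.

The variety $V_F$ is the complement of the cone in $Y_F$, and $H^3$ of the cone vanishes. Hence $T_F=H^4_c(V_F)=M^\perp$.

By (F1), $M_0=M\cap\eta^\perp\cong E_6(2)$ and $M^*/M=\frac12M_0/M_0$. So gluing in the unimodular lattice $\Lambda$ identifies $W$ with $E_6/2E_6$. The isometries of $M$ fixing $\eta$ form the Weyl group of $E_6$, which maps isomorphically onto $O(W,q)$. Consequently every isometry $T_F\to T_{F'}$ extends uniquely to an isometry of the lattices $\Lambda$ preserving $\eta$.

For real $F$, the involution $\theta$ is the Weyl group element by which conjugation permutes the 27 lines. It is a product of reflections in mutually orthogonal roots. Their number determines its conjugacy class, and equals $j$ by the Lefschetz formula on $S$.

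Let $B$ be the polar form of $q$, and put
$$\beta(x,y)=B(x,y+\theta y).$$
This is $\sum B(x,\alpha)B(y,\alpha)$, summed over the $j$ roots. For $j=1,2,3$ it is non-alternating of rank $j$. For $j=4$ the roots sum to zero modulo 2, and $\beta$ is alternating of rank 2.

Call $t$ a *root of $T$* if either $t\in T$ and $t^2=2$, or $t\in T^*$ and $t^2=1$. The reflection in a root preserves $T$.

**Lemma 1.** *(a) Every Hodge isometry $T_F\to T_{F'}$ is induced by a unique isomorphism of the form $(x,y)\mapsto(a(x),\lambda y)$, with $a$ affine.*

*(b) Let $\omega\in T\otimes\mathbb C$ satisfy $\omega^2=0$ and $\omega\cdot\bar\omega<0$. It is the period of a nonsingular $Y_F$ if and only if it is orthogonal to no root of $T$.*

*Proof.* (a) Extend the isometry to $\Lambda$ and apply (F2). The resulting isomorphism commutes with $\iota$. It therefore respects the hyperplane $y=0$, the isolated fixed point of $\iota$, and the tangent hyperplane $x_0=0$ at that point.

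(b) Write a vector $v\in\Lambda$ orthogonal to $\omega$ as $a+t$, with $a\in M^*$ and $t\in T^*$. Then $t^2$ is a nonnegative integer, and it is zero only if $t=0$.

Suppose $v\perp\eta$ and $v^2=2$. Squares in $M_0$ are divisible by 4, so $t\ne0$. Thus either $t^2=1$ or $v=t\in T$, and $t$ is a root. Conversely, the 36 vectors of $W$ with $q=1$ are the classes of the roots of $E_6$. So any $t\in T^*$ of square 1 is glued to some $a\in\frac12M_0$ of square 1, and $a+t\in\eta^\perp$ has square 2.

Suppose $v$ is of the second kind in (F3). Then one of $(\eta\pm v)/3$ lies in $\Lambda$. It has square 1 and nonzero $M^*$-component, so its $T^*$-component vanishes. Hence $v\in M_0$, which contradicts $v^2=6$.

By (F3), $\omega$ is therefore the period of a nonsingular cubic $Y$ exactly when it is orthogonal to no root. In that case the Hodge isometry $1_M\oplus(-1_T)$ comes from an involution of $Y$, whose Lefschetz number is $4+7-16=-5$.

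Lift this involution to a linear involution preserving the equation. The projectivized $(-1)$-eigenspace lies in $Y$, so it is a point, a line or a plane. The rest of the fixed locus is, respectively, a nonsingular cubic threefold, surface or curve. The total Euler characteristics are $-5$, $11$ and $3$. So the first case holds, and $Y=Y_F$ for some $F$. ∎

**Proposition 2.** *Signed classes correspond bijectively to conjugacy classes of hyperbolic involutions. Replacing $F$ by $-F$ replaces $c$ by $-c$.*

*Proof.* Conjugation exchanges $H^{3,1}$ and $H^{1,3}$, so $c$ is hyperbolic. Its conjugacy class is constant on a signed class. The substitution $y\mapsto iy$ identifies the real structure of $V_{-F}$ with $\iota\circ\mathrm{conj}$ on $V_F$, which proves the last assertion.

Fix a hyperbolic involution $c$, and let
$$\Omega=\{\omega_++i\omega_-:\ \omega_\pm\in T_\pm\otimes\mathbb R,\ \omega_\pm^2=-1\}.$$
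The hyperplanes orthogonal to roots form a locally finite family on $\Omega$. Their complement $\Omega^\circ$ is open and dense. Every real polynomial with involution $c$ has a normalized period in $\Omega^\circ$.

Conversely, let $\omega\in\Omega^\circ$, and choose a complex $F$ with this period. The conjugate polynomial has period $\bar\omega=c\omega$. By Lemma 1(a), $c$ is induced by an antiholomorphic map $(x,y)\mapsto(a(\bar x),\lambda\bar y)$ of $V_F$. By uniqueness, this map is an involution. After an affine change of $x$ and a rescaling of $y$, it is the standard conjugation and $F$ is real.

Again by uniqueness, the isomorphism between two such real models commutes with conjugation. So their signed class $[\omega]$ depends only on $\omega$. Changing the marking shows that $[g\omega]=[\omega]$ for every isometry $g$ commuting with $c$.

The class $[\omega]$ is locally constant. Indeed, the local period map is a submersion that is equivariant under $\iota$ and conjugation, so it restricts to a submersion between their common fixed loci.

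It remains to show that $[\omega]$ is constant. The isometries $\pm1,\pm c$ permute the four components of $\Omega$ transitively. The hyperplane of a root meets $\Omega$ in codimension at least 2, unless the root is an eigenvector of $c$. In that case its reflection commutes with $c$ and exchanges the two sides of the wall. Hence $[\omega]$ does not change along a generic path. ∎

## 3. Uniqueness of an involution with given invariants

A *finite form* is a finite abelian group $A$ with a quadratic form $q:A\to\mathbb Q/2\mathbb Z$ whose pairing $\langle\,,\rangle$, with values in $\mathbb Q/\mathbb Z$, is nondegenerate. Its Brown invariant $\operatorname{Br}A\in\mathbb Z/8$ is defined by
$$\sum_{a\in A}e^{\pi iq(a)}=|A|^{1/2}\zeta^{\operatorname{Br}A}.$$
For an even lattice $L$, Milgram's formula says that the Brown invariant of $A_L=L^*/L$ is the signature of $L$ modulo 8.

**(F4)** [Wo] Suppose $2A=0$. The characteristic element $w$ is defined by $\langle w,a\rangle\equiv q(a)\pmod 1$. The form is *even* if $w=0$, and *odd* otherwise.

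* The form is determined by its rank, parity and Brown invariant.
* Even forms are sums of planes with $\operatorname{Br}\in\{0,4\}$. Odd forms are sums of rank one forms with $\operatorname{Br}=\pm1$. In particular $2q(w)\equiv\operatorname{Br}A\pmod4$.
* An isometry between two subgroups extends to $A$ if neither contains $w$, or if both contain $w$ and the isometry fixes it.

### Gluing data

A *gluing datum* consists of finite forms $A_+,A_-$ and an isotropic subgroup $\Gamma\subset A_+\oplus A_-$. We require that $2\Gamma=0$, that $\Gamma\cap A_\pm=0$, and that $W=\Gamma^\perp/\Gamma$ is an even form killed by 2.

An involution of $T$ gives the datum $A_\pm=A_{T_\pm}$, $\Gamma=T/(T_+\oplus T_-)$. Our invariants make sense for any datum, as follows.

The involution $\theta$ is induced by $(1,-1)$. Let $\Gamma_\pm\subset A_\pm$ be the projections of $\Gamma$. Then $W_\pm=\Gamma^\perp\cap A_\pm$ is the annihilator of $\Gamma_\pm$ in $A_\pm$, and it embeds in $W$. We define $R,p,k,s_\pm,e,\beta$ as before, and $d$ by $\dim\Gamma=p+k+d$.

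Write $\hat x=(\hat x_+,\hat x_-)\in\Gamma^\perp$ for a lift of $x\in W$. The datum has *type I* if $q$ is integral on $\Gamma_+$, and *type II* otherwise. In type I, the value $\sigma(x)=4q(\hat x_+)\bmod4$ does not depend on the lift. These definitions agree with §1, since $t\cdot ct=2t_+^2-t^2$ for $t_+=(t+ct)/2$.

Let $\overline W=W/R^\perp$, which is dual to $R$. The function $q|_R$ is linear, so it is an element $\xi\in\overline W$. A *refinement* is a function $\sigma:\overline W\to\mathbb Z/4$ with
$$\sigma(x+y)=\sigma(x)+\sigma(y)+2\beta(x,y).$$

**Lemma 3.** *(a) $W_-=W_+^\perp$ and $(1+\theta)W\subset R$.*

*(b) The pairing on $\Gamma_+$ has radical $R$ and rank $d$. It is alternating exactly in type I.*

*(c) The projections $\Gamma^\perp\to A_\pm$ are onto, and $A_\pm\cong(\mathbb Z/4)^p\oplus(\mathbb Z/2)^{d+2k+2s_\pm}$.*

*(d) The form $\beta$ descends to $\overline W$, where its radical has dimension $k$, and $\beta(x,x)=\beta(\xi,x)$. In type I, $\sigma$ is a refinement.*

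*Proof.* (a) We have $x\perp W_+$ exactly when $\hat x_+\in\Gamma_+$, that is, when $x$ has a lift in $A_-$. The element $x+\theta x=x-\theta x$ has the lifts $(2\hat x_+,0)$ and $(0,2\hat x_-)$.

(b) The subgroups $\Gamma_+$ and $W_+$ are mutual annihilators in $A_+$, so they have the same radical. Also $\langle t,t\rangle\equiv q(t)\pmod 1$.

(c) The annihilator of the image of $\Gamma^\perp$ in $A_\pm$ is $\Gamma\cap A_\pm=0$. Hence the projections are onto and $2A_\pm\cong(1+\theta)W$. Finally $|A_\pm|=|\Gamma||W_\pm|$.

(d) The first claim follows from (a). Next, $\beta(x,x)=q(x+\theta x)=B(\xi,x+\theta x)$. The lifts in (a) give
$$2\langle\hat x_\pm,\hat y_\pm\rangle\equiv\tfrac12\beta(x,y)\pmod1.\tag{1}$$
This yields the identity for $\sigma(x+y)$. Finally, $\sigma$ vanishes on $W_+$ and on $W_-$, whose sum is $R^\perp$. ∎

The following Gauss sum computation lets us split off the $\mathbb Z/4$ summands.

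**Lemma 4.** *For $x\in W$, consider the multiset of values $q(\hat x_+)$ over all lifts of $x$. It depends only on $(W,\theta,W_+,x)$, $d$, $\operatorname{Br}A_+$, the type, and (in type I) $\sigma$. Moreover:*

*(a) In type I, $\operatorname{Br}A_+\equiv\sigma(\xi)\pmod4$.*

*(b) If $\xi=0$, then $\operatorname{Br}(\Gamma_+/R)=\operatorname{Br}A_++4e$.*

*Proof.* Put $u(\hat x)=4q(\hat x_+)\in\mathbb Z/8$. The multiset is determined by its Fourier coefficients $\Sigma_n=\sum_{\hat x}\zeta^{nu(\hat x)}$. Since $u(\hat x)\equiv\beta(x,x)\pmod2$, we have $\Sigma_{n+4}=(-1)^{\beta(x,x)}\Sigma_n$. Also $\Sigma_{-n}=\overline{\Sigma_n}$ and $\Sigma_0=|\Gamma|$. So it suffices to find $\Sigma_1$ and $\Sigma_2$.

Adding $t\in\Gamma$ to $\hat x$ changes $u$ by $4q(t_+)$ modulo 4, and this change is a homomorphism in $t$. Hence $\Sigma_2=|\Gamma|\,i^{\sigma(x)}$ in type I, and $\Sigma_2=0$ in type II.

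The elements $\hat x_+$ are exactly the $a\in A_+$ with $\langle a,h\rangle=\langle x,h\rangle$ for all $h\in W_+$. Detect this condition by characters and complete the square. This gives
$$\Sigma_1=\frac{|A_+|^{1/2}}{|W_+|}\,\zeta^{\operatorname{Br}A_+}\sum_{h\in W_+}(-1)^{q(h)+B(x,h)},\tag{2}$$
which proves the first assertion.

If $x$ represents $\xi$, the quadratic form $q+B(x,\cdot)$ vanishes on the radical $R$ of $W_+$. The sum over $h$ in (2) is then a nonzero real number. In type I every term of $\Sigma_1$ is $\pm\zeta^{\sigma(\xi)}$, which gives (a). Taking $x=0$ gives (b). ∎

**Lemma 5.** *Suppose two gluing data have the same $d$, type and $\operatorname{Br}A_+$. Suppose also that an isometry $\varphi:W\to W'$ respects $\theta$, $W_+$ and (in type I) $\sigma$. Then the data are isomorphic.*

*Proof.* We use induction on $p$.

Let $p=0$, so that $2A_\pm=0$. The pair $(w_+,w_-)$ of characteristic elements is orthogonal to $\Gamma^\perp$, because $W$ is even. Hence it lies in $\Gamma$. Further, $w_+\in W_+$ exactly in type I, and then $\sigma=2B(w_+,\cdot)$. In particular $A_\pm$ is even exactly when the type is I and $\sigma=0$.

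Since $\operatorname{Br}A_-=\operatorname{Br}W-\operatorname{Br}A_+$, (F4) gives $A_\pm\cong A'_\pm$. It also extends $\varphi|_{W_+}$ to an isometry $A_+\to A'_+$, which carries $\Gamma_+$ to $\Gamma_+'$. Through the gluings this gives an isometry $\Gamma_-\to\Gamma'_-$ taking $w_-$ to $w'_-$. Extend it to $A_-$ by (F4).

Now let $p>0$. Choose $x_1$ with $\beta(x_1,x_1)=1$ if possible. Otherwise choose $x_1,x_2$ with $\beta(x_1,x_2)=1$. By Lemma 4, the $x_i$ and the $\varphi x_i$ have lifts with equal values of $q$ on their $+$ components. In the second case, (1) gives $\langle\hat x_{1+},\hat x_{2+}\rangle=\pm\frac14$. Replacing $\hat x_2$ by its negative if necessary, we make this $\frac14$ in both data. The values and pairings of the $-$ components then agree as well.

By (1), the $\hat x_{i\pm}$ span a nondegenerate free $\mathbb Z/4$-module $P_\pm$, which is an orthogonal summand of $A_\pm$. The elements $2\hat x_i$ lie in $\Gamma$. For $t\in\Gamma$ we have
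$$\langle t_+,\hat x_{i+}\rangle=-\langle t_-,\hat x_{i-}\rangle\in\tfrac12\mathbb Z/\mathbb Z.$$
So subtracting a combination of the $2\hat x_i$ makes $t$ orthogonal to both $P_+$ and $P_-$.

Each datum is therefore the orthogonal sum of $(P_+,P_-,\operatorname{span}(2\hat x_i))$ and a remainder. The first summands are isomorphic by construction. They have type I and $d=0$, and they account for the span of the $x_i$ and $\theta x_i$ in $W$. The remainders satisfy the hypotheses with smaller $p$. ∎

### From finite forms to lattices

The next lemma is an instance of the theory of Miranda and Morrison [MM]. We give a direct proof.

**Lemma 6.** *Let $L,L'$ be even lattices of signature $(r-1,1)$ with $4A_L=0$. Every isometry $A_L\to A_{L'}$ is induced by an isometry $L\to L'$.*

*Proof.* Suppose $r\le2$. A non-unimodular lattice of rank 2 is then $J(2)$ with $2J^*\subset J$. So $L$ is one of
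$$\langle-2\rangle,\ \langle-4\rangle,\ U,\ U(2),\ U(4),\ \langle2\rangle\oplus\langle-2\rangle,\ \langle2\rangle\oplus\langle-4\rangle,\ \langle4\rangle\oplus\langle-4\rangle.$$
Their discriminant forms are pairwise non-isomorphic. Listing the values of $q$ shows that their automorphisms come from sign changes in the diagonal cases. For $U(2)$ and $U(4)$ they come from $-1$ and the exchange of the two basis vectors.

Suppose $r\ge3$. By [N1, 1.9.4 and 1.9.5], the lattices have the same genus, and the given isometry lifts over $\mathbb Z_2$. Place both in one rational quadratic space $Q$. Then some isometry $g$ of $Q$ over the finite adeles carries $L$ to $L'$ and induces the given map. Let $\mathcal K$ be the open group of adelic isometries that preserve $L$ and act trivially on $A_L$. We must show that $g\in O(Q)\mathcal K$.

At each odd prime $L$ is unimodular. There $\mathcal K$ contains reflections, and rotations of every unit spinor norm.

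At 2, the group $\mathcal K$ contains a rotation of spinor norm 5. To see this, take a Jordan constituent $J(2^a)$ of rank at least 2, where $J$ is unimodular and $a\le2$. One exists because the constituent with $a=0$ has even rank.

* If $J$ is even, choose $v,z\in J$ with $v^2/2$ a unit and $v\cdot z=1$ in $J$. Put $v'=v+4z$.
* If $J$ is odd, choose $v,z$ from an orthogonal basis. Put $v'=v+2z$.

In both cases $v'^2/v^2\equiv5\pmod 8$. The reflections in $v$ and $v'$ preserve $L\otimes\mathbb Z_2$, and they agree on $A_L$ because $a\le2$. Their product is the required rotation.

Multiplying $g$ on the left by $O(Q)$ and on the right by $\mathcal K$, we first make its determinant 1 at every prime. Every rational number is, up to squares, the spinor norm of a rotation of $Q$ [OM, 101:8]. The finite ideles equal $\mathbb Q^\times\cdot\big((1+4\mathbb Z_2)\times\prod_{\ell\ne2}\mathbb Z_\ell^\times\big)$. So we can also make the spinor norm of $g$ trivial. Strong approximation [OM, 104:4] now gives $g\in O(Q)\mathcal K$. ∎

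### Linear algebra over $\mathbb F_2$

Now let $W=T^*/T$. A *frame* is a pair $(\theta,W_+)$, where $\theta\in O(W)$, $\theta^2=1$, and the radical $R$ of the subspace $W_+$ contains $(1+\theta)W$. Put $W_-=W_+^\perp$. A refinement $\sigma$ has an invariant $\nu\in\mathbb Z/8\cup\{*\}$, defined by its Gauss sum as in §1.

**Lemma 7.** *(a) Frames up to $O(W)$ correspond bijectively to tuples $(j,k,s_\pm,e)$ satisfying (B), with $k,s_\pm\ge0$ and $s_++s_-=3-p-k$.*

*(b) Refinements, up to automorphisms of the frame, are classified by $(\nu,\sigma(\xi))$. The following values occur, and no others:*

* *$\nu\in N_j$, with $\sigma(\xi)\equiv\nu\pmod4$;*
* *$\nu=*$, when $k\ge1$, with $\sigma(\xi)\equiv p\pmod2$. Here $\sigma(\xi)=0$ if $\xi=0$, and $\sigma(\xi)=2$ if $\xi\ne0$, $k=1$ and $j\in\{0,4\}$.*

*Proof.* (a) Write $\overline W=Z_1\oplus Z_0$, where $Z_0$ is the radical of $\beta$. If $j\in\{0,4\}$, then $\beta$ is alternating and $\xi\in Z_0$. Otherwise $\xi\notin Z_0$, and we choose $Z_1$ to contain $\xi$, which is then its characteristic vector. So $(\overline W,\beta,\xi)$ is determined by $j$, $k$ and whether $\xi=0$.

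For two frames with the same invariants, any isomorphism of these triples is dual to an isometry of the radicals $R$. This isometry extends to the spaces $W_+$. Indeed, a complement to $R$ has Arf invariant $e$ if $\xi=0$, and can be chosen with Arf invariant 0 if $\xi\ne0$. By Witt's theorem it extends further to $W$. The extension respects $\beta$, and hence $\theta$.

For existence, start from $(\overline W,\beta,\xi)$. Let $R$ be the dual space, with $q|_R=\xi$. Form
$$(R\oplus\overline W)\perp G_+\perp G_-,$$
where the first summand has its standard symplectic pairing and $G_\pm$ are nondegenerate quadratic spaces of dimension $2s_\pm$. An extension of $q|_R$ to the first summand has Arf invariant 0 if $\xi=0$, and can have either value otherwise. So (B) is exactly the condition for reaching total Arf invariant 1.

Put $W_+=R\oplus G_+$, and define $\theta$ by $B(x,\theta y)=B(x,y)+\beta(x,y)$. It is an involution, and it preserves $q$ because $\beta(x,x)=\beta(\xi,x)$.

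(b) By the proof of (a), every automorphism of $(\overline W,\beta,\xi)$ lifts to the frame. The Gauss sum is nonzero exactly when $\sigma|_{Z_0}=0$. In that case, apply (F4) to $\frac12\sigma|_{Z_1}$.

Suppose two refinements are nonzero on $Z_0$ and agree at $\xi$. An automorphism of $Z_0$, fixing $\xi$ if $\xi\in Z_0$, makes them agree on $Z_0$. They then differ by $2\mu$, where $\mu$ is linear and vanishes on $Z_0$ and at $\xi$. Choose $z\in Z_0$ with $\sigma(z)=2$. The map $x\mapsto x+\mu(x)z$ identifies the two refinements.

Finally, $\sigma(\xi)\equiv\beta(\xi,\xi)\equiv p\pmod2$. Adding twice a linear function realizes both such values with $\sigma|_{Z_0}\neq0$, unless $\xi=0$ or $\xi$ spans $Z_0$. These are the stated exceptions. ∎

**Uniqueness in Theorem B.** Suppose two hyperbolic involutions have the same tuple. Both have $\operatorname{Br}A_+=\tau$, and in type I both have $\sigma(\xi)\equiv\tau\pmod 4$, by Lemma 4(a). Lemma 7 identifies their frames and refinements. Lemma 5 then identifies their gluing data. Lemma 6 lifts this identification to the eigenlattices, and the lifts glue to an isometry of $T$ conjugating the involutions. ∎

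## 4. Which tuples occur

We use Nikulin's existence theorem in the following form.

**(F5)** [N1, 1.10.1] Let $A$ be a finite form on a 2-group with minimal number of generators $\ell$, and let $r\ge1$. An even lattice of signature $(r-1,1)$ with discriminant form $A$ exists if and only if:

* $r\ge\ell$ and $\operatorname{Br}A\equiv r-2\pmod8$;
* if $r=\ell$ and $A$ has no orthogonal summand of order 2, then $\det K/|A|\equiv\pm1\pmod8$. Here $K$ is the even 2-adic lattice of rank $\ell$ with discriminant form $A$.

**Lemma 8.** *In a gluing datum, $A_\pm$ has no orthogonal summand of order 2 exactly when $\nu\in\mathbb Z/8$. In that case the determinant condition in (F5) is equivalent to $\operatorname{Br}A_\pm=\pm\nu$.*

*Proof.* There is no such summand exactly when $q$ is integral on the 2-torsion subgroup $A_\pm[2]$. This subgroup consists of the $\hat x_\pm$ with $\theta x=x$. So the condition means that the type is I and $\sigma$ vanishes on $\ker(1+\theta)$. Equivalently, $\nu\in\mathbb Z/8$.

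In this case $K=K'(2)$ with $K'$ even. The form $A_{K'}$ is $A_\pm/A_\pm[2]$ with the form $2q$. This is $W/\ker(1+\theta)$ with the form $\pm\sigma/2$, so $\operatorname{Br}A_{K'}=\pm\nu$.

The lattice $K'$ is an orthogonal sum of the blocks below, where $U'=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $u$ is a unit. Evaluating the Gauss sums gives:

| block $J$ | $U$ | $U'$ | $U(2)$ | $U'(2)$ | $\langle2u\rangle$ |
|---|---|---|---|---|---|
| odd part of $\det J$ | $-1$ | $3$ | $-1$ | $3$ | $u$ |
| $\operatorname{Br}A_{J(2)}-\operatorname{Br}A_J$ | 0 | 4 | 0 | 4 | $(u^2-1)/2$ |

Thus $\operatorname{Br}A_K=\operatorname{Br}A_{K'}$ exactly when the odd part of $\det K$ is $\pm1$ modulo 8. ∎

**Necessity of (A)–(F).** By Lemma 3(c), $2m_\pm$ is the rank of the unimodular Jordan constituent of $T_\pm\otimes\mathbb Z_2$. This rank is even and nonnegative. Together with $\operatorname{rank}T=16$ and Lemmas 3(b) and 7(a), this gives (A), (B) and (C).

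We have $\operatorname{Br}A_+=\tau$ and $\operatorname{Br}A_-=4-\tau$. Lemmas 4(a) and 7(b) give (E) and the first sentence of (D). The rest of (D) follows from (F5) and Lemma 8. Condition (F) follows from Lemma 4(b) and (F4), applied to the form $\Gamma_+/R$ of rank $d$.

**Sufficiency.** Take a tuple satisfying (A)–(F). By Lemma 7, choose a frame with these invariants and a refinement $\sigma$. If $\nu\ne\mathrm{II}$, choose $\sigma$ with invariant $\nu$ and $\sigma(\xi)\equiv\tau\pmod4$. If $\nu=\mathrm{II}$, take any refinement.

*Step 1: a datum with $d=0$.* Successively split off from $W$ the nondegenerate spans of $x_i,\theta x_i$, with the $x_i$ chosen as in Lemma 5. On the remainder $\theta=1$. There, split off complements $G_\pm$ to the radical in $W_\pm$. What is left is an orthogonal sum of symplectic planes with bases $z,y$, where $z\in R$. We realize each piece by a gluing datum.

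* For the span of the $x_i,\theta x_i$, let $A_\pm$ be free over $\mathbb Z/4$ on generators $a_i^\pm$. Choose integers $u_i\equiv\sigma(x_i)\pmod 4$, and put $q(a_i^+)=u_i/4$ and $q(a_i^-)=q(x_i)-u_i/4$. If there are two generators, put $\langle a_1^+,a_2^+\rangle=\frac14$ and $\langle a_1^-,a_2^-\rangle=\langle x_1,x_2\rangle-\frac14$. Let $\Gamma$ be spanned by the $2(a_i^++a_i^-)$. Then $x_i$ is represented by $a_i^++a_i^-$.
* For $G_+\perp G_-$, take $A_\pm=G_\pm$ and $\Gamma=0$.
* For a plane with basis $z,y$, take $A_\pm=(\mathbb Z/2)^2$ with basis $z^\pm,y^\pm$ and $\langle z^\pm,y^\pm\rangle=\frac12$. Put $q(z^\pm)=q(z)$, $q(y^+)=\sigma(y)/4$ and $q(y^-)=q(y)-\sigma(y)/4$, where $\sigma(y)\in\{0,2\}$. Let $\Gamma$ be spanned by $z^++z^-$. Then $z$ and $y$ are represented by $z^+$ and $y^++y^-$.

The sum is a datum of type I with $d=0$, the given frame and the given $\sigma$. Let $\tau_0$ be its value of $\operatorname{Br}A_+$. By Lemma 4, $\tau_0\equiv\sigma(\xi)\pmod4$, and $\tau_0=4e$ if $\xi=0$.

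*Step 2: adjusting $d$ and the Brown invariant.* Add the datum $(\Delta,-\Delta,\text{diagonal})$, where $\Delta$ is a form on $(\mathbb Z/2)^d$ that is odd exactly when $\nu=\mathrm{II}$. This produces the required $d$ and type. It preserves the frame, and in type I it preserves $\sigma$.

If $\xi=0$, conditions (C)–(F) and (F4) let us choose $\operatorname{Br}\Delta=\tau+4e$. Then $\operatorname{Br}A_+=\tau$.

If $\xi\ne0$, we can arrange $\tau_0+\operatorname{Br}\Delta\equiv\tau\pmod4$. In type I this is automatic. In type II it holds modulo 2, and changing the sign of one rank one summand changes $\operatorname{Br}\Delta$ by $\pm2$.

To correct a remaining discrepancy of 4, choose $z\in R$ with $q(z)=1$, represented by $z^\pm\in A_\pm$. Replace $q(a)$ on $A_\pm$ by $q(a)+2\langle a,z^\pm\rangle$. Since $z^++z^-\in\Gamma$, the form on $\Gamma^\perp$ is unchanged. So are the frame, $d$, the type and $\sigma$. Completing the square shows that the Gauss sum of $A_+$ changes sign. Thus we reach $\operatorname{Br}A_+=\tau$ in every case.

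*Step 3: the lattices.* Put $r_\pm=p+d+2(k+s_\pm+m_\pm)$. Then $r_++r_-=16$ and $\operatorname{Br}A_\pm\equiv r_\pm-2\pmod 8$. If either rank were 0, we would have $p=d=k=0$, hence $\nu=0$, while $\tau\in\{-2,14\}$. This contradicts (D).

By (F5), Lemma 8 and (D), there are even lattices $T_\pm$ of signature $(r_\pm-1,1)$ with discriminant forms $A_\pm$. Glue them along $\Gamma$. The result is even, has signature $(14,2)$ and has discriminant form $W$. By the uniqueness of indefinite 2-elementary lattices [N1, 3.6.2], it is $T$. The involution $(1,-1)$ has the required tuple. ∎

## 5. The count

Each row of the table below fixes $j$, $k$ and whether $e=*$. The number of pairs $(s_+,e)$ allowed by (A) and (B) is denoted by $N$. For each pair, we run through $d$ and $0\le m_+\le5-d-k$ and test (C)–(F).

When $e=*$ and $\nu=\mathrm{II}$ there are no congruences, so the count is $N(5-k)(6-k)/2$. The other entries for $\nu=\mathrm{II}$ are split according to $d=1$, $d=2$, $d\ge3$. The entries for $\nu\neq\mathrm{II}$ are split according to $d=0,2,4$.

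| $j$ | $k$ | $e$ | $N$ | $\nu=\mathrm{II}$ | $\nu=*$ | $\nu\in\mathbb Z/8$ | total | fixed by $c\mapsto-c$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 0 | 0,1 | 6 | 16+18+36 | 0 | 8+8+2 | 88 | 0 |
| 0 | 1 | 0,1 | 4 | 8+8+12 | 6+6+2 | 4+2+0 | 48 | 0 |
| 0 | 2 | 0,1 | 2 | 2+2+2 | 2+2+0 | 0 | 10 | 0 |
| 0 | 1 | $*$ | 3 | 30 | 7+5+1 | 6+2+0 | 51 | 5 |
| 0 | 2 | $*$ | 2 | 12 | 8+4+0 | 2+0+0 | 26 | 0 |
| 0 | 3 | $*$ | 1 | 3 | 3+1+0 | 0 | 7 | 3 |
| 1 | 0 | $*$ | 3 | 45 | 0 | 16+8+2 | 71 | 3 |
| 1 | 1 | $*$ | 2 | 20 | 10+6+2 | 8+2+0 | 48 | 0 |
| 1 | 2 | $*$ | 1 | 6 | 4+2+0 | 2+0+0 | 14 | 2 |
| 2 | 0 | $*$ | 2 | 30 | 0 | 16+8+2 | 56 | 0 |
| 2 | 1 | $*$ | 1 | 10 | 5+3+1 | 6+2+0 | 27 | 5 |
| 3 | 0 | $*$ | 1 | 15 | 0 | 10+6+2 | 33 | 3 |
| 4 | 0 | 0,1 | 2 | 6+6+12 | 0 | 6+6+2 | 38 | 0 |
| 4 | 1 | $*$ | 1 | 10 | 3+1+1 | 4+2+0 | 21 | 5 |
| | | | | | | | **538** | **26** |

For example, take the first row with $d=0$. Condition (F) reads $s_++m_++2e\equiv1\pmod4$ and has ten solutions $(s_+,e,m_+)$. Condition (D) removes $(0,0,5)$ and $(3,1,0)$, leaving 8.

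Replacing $c$ by $-c$ exchanges $s_+$ with $s_-$ and $m_+$ with $m_-$. It sends $e$ to $1-e$ and $\nu$ to $-\nu$, and it fixes the symbols $*$ and $\mathrm{II}$. A fixed tuple has $\tau=6$, so (D) excludes $\nu\in\{0,4\}$. The fixed tuples are therefore those with
$$e=*,\qquad s_+=s_-,\qquad m_+=m_-,\qquad \nu\in\{*,\mathrm{II}\}.$$
This gives the last column and completes the proof of Theorem B.

For $j=0,\dots,4$, the numbers of orbits of $c\mapsto-c$ are
$$\tfrac{230+8}2=119,\qquad\tfrac{133+5}2=69,\qquad\tfrac{83+5}2=44,\qquad\tfrac{33+3}2=18,\qquad\tfrac{59+5}2=32.$$
Their sum is 282, which proves Theorem A. ∎

## 6. Consequences

**Corollary 9.** *Two real affine cubic threefolds transversal at infinity are deformation equivalent if and only if some homeomorphism of $\mathbb C^4$ commuting with conjugation carries one complex affine hypersurface to the other.*

*Proof.* A deformation gives such a homeomorphism by equivariant isotopy.

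Conversely, the complement of the hypersurface has first homology $\mathbb Z$, so it has a unique connected double cover. The homeomorphism therefore lifts to the branched covers $V_F\to V_{F'}$. The lift preserves orientation, since $T\not\cong T(-1)$. It carries conjugation to $\mathrm{conj}$ or to $\iota\circ\mathrm{conj}$. So $c$ is conjugate to $\pm c'$, and Proposition 2 applies. ∎

**Corollary 10.** *The space of pairs consisting of a nonsingular real cubic fourfold and a real hyperplane reflection preserving it has exactly 538 components.*

*Proof.* Every such pair is real projectively equivalent to some $(Y_F,\iota)$. So the components modulo $PGL_6(\mathbb R)$ are the signed classes. Each pair is fixed by its own reflection, which lies in the non-identity component of $PGL_6(\mathbb R)$. Hence this group preserves every component. ∎

Finally, the achirality proved in [FK1] for surfaces fails for threefolds.

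**Proposition 11.** *Some $F\in\mathcal P$ cannot be joined in $\mathcal P$ to either of $\pm F\circ\rho$, where $\rho$ is a reflection of $\mathbb R^4$.*

*Proof.* By [FK3], one class of cubic threefolds $X=\{f=0\}$ is *irreversible*: $f$ cannot be joined to $-f$ through nonsingular real forms. Since $f(-x)=-f(x)$ and $-1$ reverses the orientation of $\mathbb R^5$, the form $f$ cannot be joined to its mirror image. So for any transversal $H$, the polynomial $F$ is not joined to $F\circ\rho$.

If $F$ is joined to $-F\circ\rho$, then $c$ is conjugate to $-c$, and $\tau=6$. It therefore suffices to choose $H$ with $\tau\ne6$.

The Lefschetz formula gives $\chi(Y_F(\mathbb R))=2\tau-2j-5$. Move $H$ transversally across the dual hypersurface of $X$, at the tangent hyperplane of a general real point. Then $S$ passes through one node, so $j$ changes by $\pm1$. The fourfold passes through two nodes exchanged by $\iota$, so its real Euler characteristic changes by $0$ or $\pm4$. Hence $\tau$ changes by an odd number, and $\tau\ne6$ on at least one side. ∎
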